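# Highly connected subgraphs of large chromatic number: below $3k$, and almost exact off the diagonal

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $k\ge1$ and $m\ge2$, let $g(k,m)$ be the least $n$ such that every graph of chromatic number at least $n$ has a $(k+1)$-connected subgraph of chromatic number at least $m$. Girão and Narayanan [4] proved that $f(k):=g(k-1,k)-1$ is at most $7k$. They also proposed determining $g$ precisely when $m$ is much larger than $k$.

**Previous results.** Penev, Thomassé and Trotignon [6] proved $g(k,m)\le\max(m+2k-2,\,2k^2+1)$. Nguyen [5] replaced the second term by $\lceil 49k/16\rceil$. In 2026, Polavarapu [7] replaced it by $3k+1$, proving a conjecture of Thomassen. The best known general bounds are
$$\max(m+k-1,\;2k+1)\;\le\; g(k,m)\;\le\;\max(m+2k-2,\;3k+1). \tag{1}$$
The lower bound comes from a construction of Alon, Kleitman, Saks, Seymour and Thomassen [1]; see [5] for this form of it. For $k=2$, Bonnet et al. [2] showed that it is exact when $m\ge4$.

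**New results.** We improve both terms of the upper bound in (1).

**Theorem 1.** *Let $k\ge100$, $m\ge2$ and $d=\lfloor k/100\rfloor$. Then*
$$g(k,m)\le\max(m+2k-2d,\;3k+1-d).$$

Using (1) for $k\le100$, we obtain
$$f(k)\le 2.99k-2\qquad\text{for all }k\ge2.$$
Thus the constant $3$ in Thomassen's conjecture is not asymptotically optimal, a point left open in [7]. For $k\ge200$, Theorem 1 strictly improves (1) for every $m$. We have not optimised the constant $2.99$, and the best lower bound on it remains $2$.

**Theorem 2.** *For all $k\ge1$ and $m>7k$,*
$$g(k,m)\le m+k+\left\lfloor\frac{6k^2}{m-7k}\right\rfloor .$$
*In particular, $g(k,m)\in\{m+k-1,\;m+k\}$ whenever $m>6k^2+7k$.*

This answers the off-diagonal question of [4] to within $1$, where the previous gap was $k-1$. It also gives $g(k,m)=m+(1+o(1))k$ whenever $k\to\infty$ and $m/k\to\infty$.

**Method.** We use the weighted templates of Chudnovsky, Penev, Scott and Trotignon [3], as developed in [4, 5]. In that method, one colours the heavier side of a cutset first and passes the resulting precolouring to the lighter side. Examples in [5] show that the templates used there cannot beat the leading constants in (1).

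We add two ingredients. First, we discard rarely forbidden colours by permuting the palette. Permuting colours across a cutset is classical, and is central in [2]. Second, we colour part of the cutset deliberately before colouring either side. Both proofs are self-contained.

## 2. Templates

Fix integers $k\ge1$ and $c\ge k+1$. Adapting a term from [2], call a graph *fragile* if all its $(k+1)$-connected subgraphs are $c$-colourable. Subgraphs of fragile graphs are fragile. If $c\ge m-1$ and every fragile graph is $q$-colourable, then $g(k,m)\le q+1$.

A *cut* of $G$ is a partition $(A,X,B)$ of $V(G)$ such that $A,B\neq\emptyset$, $|X|=k$, and there are no edges between $A$ and $B$.

Every fragile graph $G$ with $\chi(G)>c$ has a cut. Indeed, it has at least $k+2$ vertices and is not $(k+1)$-connected. So it has a cutset of size at most $k$, which can be enlarged to size $k$ while keeping both sides nonempty.

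Fix a palette of $q$ colours. A *template* $T$ on $G$ specifies two sets for each colour $\alpha$:

- an independent set $S_\alpha$ of vertices *precoloured* $\alpha$, these sets being pairwise disjoint with union $S$;
- a set $F_\alpha\subseteq V(G)\setminus S$ of vertices at which $\alpha$ is *forbidden*.

A *solution* is a proper colouring that, for every $\alpha$, uses $\alpha$ on all of $S_\alpha$ and nowhere on $F_\alpha$. A colour $\alpha$ is *active* if $S_\alpha\cup F_\alpha\ne\emptyset$. Let $r(T)$ be the number of active colours.

A colour $\alpha$ is *available* at $v\notin S$ if $v\notin F_\alpha$ and $v$ has no neighbour in $S_\alpha$. We may then *precolour* $v$ with $\alpha$, by adding $v$ to $S_\alpha$ and deleting it from every $F_\beta$. If $S_\alpha=\emptyset$, to *erase* $\alpha$ is to replace $F_\alpha$ by $\emptyset$.

**Lemma 3.** *Suppose $S_\alpha=\emptyset$ and $r(T)+|F_\alpha|\le q$. If the template obtained by erasing $\alpha$ is solvable, then so is $T$.*

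*Proof.* We may assume that $\alpha$ is active. After erasing, there are $q-r(T)+1>|F_\alpha|$ inactive colours, including $\alpha$. In any solution, one of them, say $\beta$, does not occur on $F_\alpha$. Interchange $\alpha$ and $\beta$. ∎

## 3. Proof of Theorem 1

Put
$$L=k+d,\qquad c=\max(m-1,L),\qquad q=c+2k-2d\ \ge\ 3k-d .$$
We show that every fragile graph is $q$-colourable.

For a template on a graph with vertex set $V$, a set $D$ of colours, and $Y\subseteq V$, define the *weights*
$$w_\alpha(Y)=|S_\alpha\cap Y|+\frac{|F_\alpha\cap Y|}{L},\qquad w(Y)=\sum_\alpha w_\alpha(Y),\qquad w^\circ(Y)=\sum_{\alpha\notin D}w_\alpha(Y).$$
The template is *admissible* if, for some $D$ with $|D|\le2d$:

- **(A1)** $w(V)\le2k$ and $w^\circ(V)\le2k-4d$;
- **(A2)** at most $L$ colours $\alpha\notin D$ satisfy $0<w_\alpha(V)<1$.

The empty template is admissible, so it suffices to prove the following.

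**Proposition 4.** *Every admissible template on a fragile graph is solvable.*

Suppose not. Choose a counterexample $(G,T)$ with $|V(G)|$ minimum and, subject to that, with $r=r(T)$ minimum. Fix a suitable $D$.

From now on, $V$, $S_\alpha$, $F_\alpha$ and the weight functions refer to $(G,T)$. For $\omega\in\{w,w^\circ\}$, the *$\omega$-weight* of another template means the corresponding total for that template, computed with the same $D$. Call a colour *ordinary* if it is not in $D$, and *new* if it is inactive in $T$.

### 3.1. The active colours

Erasing preserves admissibility. By minimality and Lemma 3,
$$r+|F_\alpha|>q\quad\text{whenever $\alpha$ is active and }S_\alpha=\emptyset. \tag{2}$$

Let $r_0$ be the number of active ordinary colours. Suppose that the lightest of them, $\alpha$, has weight $\lambda=w_\alpha(V)<1$. Then $S_\alpha=\emptyset$, and (A1) and (A2) give $r_0-(1-\lambda)L\le2k-4d$. Hence
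$$r+|F_\alpha|\le 2d+r_0+\lambda L\le3k-d\le q,$$
contrary to (2). So every active ordinary colour has weight at least $1$.

Put $z=2k-4d-r_0$. Then $z\ge0$, and
$$r\le2k-2d-z,\qquad \sum_{\alpha\text{ active, ordinary}}\bigl(w_\alpha(V)-1\bigr)\le z. \tag{3}$$
Call an ordinary colour *fat* if $w_\alpha(V)>1+z/L$. Since $q-r\ge L+z$, (2) and (3) give:

**(F)** There are fewer than $L$ fat colours. Every active ordinary colour $\alpha$ with $S_\alpha=\emptyset$ is fat.

By (3), there are at least $c>k$ new colours. If $\chi(G)\le c$, we could solve $T$ by colouring $G-S$ with new colours. Therefore $G$ has a cut $(A,X,B)$.

### 3.2. Templates on the two sides

For $Y\in\{A,B\}$, a *$Y$-template* is a template $T'=(S'_\alpha,F'_\alpha)$ on $G[Y\cup X]$ such that:

- $S'_\alpha\cap Y=S_\alpha\cap Y$ and $F'_\alpha\cap Y\subseteq F_\alpha$ for every $\alpha$;
- $F'_\alpha=\emptyset$ for every new $\alpha$.

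**Claim 1.** *Every $Y$-template satisfying (A1), with the same $D$, is solvable.*

*Proof.* Let $U$ be the set of vertices of $X$ not precoloured in $T'$. Then $r(T')+|U|\le r+k$.

Suppose that $\alpha$ is ordinary, not fat, and active in $T'$, and that $S'_\alpha=\emptyset$. Then $\alpha$ is not new, so $S_\alpha\ne\emptyset$ by (F). Since $\alpha$ is not fat, $|F_\alpha|\le z$. Thus
$$r(T')+|F'_\alpha|\le r(T')+|U|+z\le r+k+z\le q.$$
By Lemma 3, we may erase all such colours in turn. Afterwards, every ordinary colour with weight in $(0,1)$ is fat, so (A2) holds by (F). The minimality of $G$ now gives a solution. ∎

An *extension* $T^*$ of $T$ is obtained by successively precolouring zero or more vertices of $X$ with available colours. Define $T^*_A$ by restricting $T^*$ to $A\cup X$ and also forbidding, at each uncoloured $x\in X$, the colours of its precoloured neighbours in $B$. This is an $A$-template. Define $T^*_B$ symmetrically. A solution of either template gives each uncoloured vertex of $X$ a colour available to it in $T^*$.

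Since $T$ is unsolvable, colourings of the two sides cannot be glued:

**(G)** If $\varphi$ solves $T^*_A$, then no proper colouring of $G[B\cup X]$ both agrees with $\varphi$ on $X$ and obeys the constraints of $T$ on $B$.

In particular, let $T^\varphi$ be the extension that precolours all of $X$ according to $\varphi$. Then $T^\varphi_B$ is unsolvable.

**Claim 2.**

(a) *For each $Y\in\{A,B\}$, either $w(Y)>k$ or $w^\circ(Y)>k-4d$.*

(b) *If an extension $T^*$ precolours at most $19d$ additional vertices, then $T^*_A$ and $T^*_B$ are both solvable.*

*Proof.* By symmetry, it suffices to treat $Y=B$ and $T_A^*$. Let $\omega\in\{w,w^\circ\}$. If $T^*$ precolours $p$ additional vertices, then the $\omega$-weight of $T^*_A$ is at most
$$\omega(V\setminus B)+p+(k-p)\,\omega(B)/L. \tag{4}$$

(a) Taking $p=0$, we see that $T_A$ satisfies (A1). So it has a solution $\varphi$. The $\omega$-weight of $T^\varphi_B$ is at most $\omega(B)+k$. If (a) failed, Claim 1 would solve $T^\varphi_B$, contrary to (G).

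(b) Let $\Omega$ be the bound on $\omega(V)$ in (A1), and put $\rho=\Omega-\omega(V\setminus B)$. Then $\rho\ge\omega(B)$. Also $\rho\ge k-4d$ by (a): either $\omega(V\setminus B)<k$, or $\omega(B)>k-4d$. Consequently
$$(d+p)\rho-pL\ \ge\ d(k-4d-5p)\ \ge\ 0.$$
This says that $p+(k-p)\rho/L\le\rho$. So (4) is at most $\Omega$, and Claim 1 applies. ∎

Assume from now on that $w(B)\le w(A)$, and put $\tau=k-w^\circ(B)$. By (A1) and Claim 2(a),
$$w(B)\le k-\tfrac12w(X),\qquad 0\le\tau<4d,\qquad w(X)<8d. \tag{5}$$

### 3.3. Colouring part of the cutset

We extend $T$ by a sequence of moves. At any time, the *value* of a colour $\alpha$ is $1$ if $\alpha$ currently occurs on $X$, and is $\min(1,w_\alpha(B))$ otherwise.

- If two uncoloured vertices of $X$ are nonadjacent, precolour both with the same new colour, not yet occurring on $X$. This move has value $1$.
- Otherwise, consider the colours of positive value that are available at some uncoloured vertex of $X$. Choose one of maximum value and precolour one such vertex with it. The value of the move is the value of that colour just before the move.

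Stop after $4d$ moves, or earlier if no move is possible. Let $T^1$ be the resulting extension, and let $K$ be the set of vertices of $X$ still uncoloured. The moves colour at most $8d$ vertices, so (5) gives
$$|X\setminus K|\le16d.$$
Let $\theta$ be the value of the last move if $4d$ moves were made, and let $\theta=0$ otherwise.

Once no move of the first kind is possible, the uncoloured vertices of $X$ form a clique. From then on, a colour used in a move becomes unavailable at all remaining vertices of this clique, and the values of the other colours do not change. So the values of the moves are nonincreasing, and:

**(K)** If $\theta<1$, then $K$ is a clique. Moreover, if $\alpha$ is available in $T^1$ at a vertex of $K$, then $\alpha$ does not occur on $X\setminus K$ and $w_\alpha(B)\le\theta$.

Suppose that $\theta=0$. By Claim 2, $T^1_A$ and $T^1_B$ have solutions $\varphi$ and $\psi$. By (K), each colours $K$ injectively, using colours $\alpha$ that do not occur on $X\setminus K$ and have $w_\alpha(B)=0$. Permuting colours of this kind in $\psi$ makes it agree with $\varphi$ on $X$, and violates no constraint on $B$. This contradicts (G).

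Hence $\theta>0$, and exactly $4d$ moves were made. These moves let us erase colours that have little weight in $B$.

**Claim 3.** *Let $T'$ be a $B$-template whose precolouring on $X$ extends that of $T^1$. Put*
$$R=\{\alpha:\ S'_\alpha=\emptyset,\ \ w_\alpha(B)<1,\ \ w_\alpha(B)\le\max(\theta,\tfrac12)\}.$$
*If the template obtained by erasing all colours of $R$ is solvable, then so is $T'$.*

*Proof.* Erase the colours of $R$ in nondecreasing order of $w_\alpha(B)$. Consider the turn of $\alpha$, and write $T'$ for the current template. Let $U$ be its set of uncoloured vertices in $X$, and put
$$\lambda=w_\alpha(B),\qquad E=r(T')+|U|+\lambda L.$$
Since $r(T')+|F'_\alpha|\le E$, by Lemma 3 it suffices to show that $E\le3k-d$.

Each move coloured one more vertex than the number of new colours it introduced to $X$. So $r(T')+|U|\le r+k-4d$, and (3) gives $E\le3k-6d-z+\lambda L$. We may therefore assume that
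$$\lambda L>z+5d. \tag{6}$$

Let $J$ be the set of ordinary colours $\beta$ with $\lambda\le w_\beta(B)<1$. Let $n$ be the number of moves of value at least $\lambda$. Each colour still active in $T'$ belongs to one of the following groups:

- the set $D$;
- the set $J$;
- the ordinary colours $\beta$ with $w_\beta(B)\ge1$, of which there are at most $w(B)-\lambda|J|$;
- the colours $\beta$ occurring on $X$ with $w_\beta(B)<\lambda$.

The last group has at most $k-|U|-n$ members. Indeed, each of the $n$ moves either produced a repeated colour on $X$ or used a colour with $w_\beta(B)\ge\lambda$. Hence
$$E\le 2d+w(B)+(1-\lambda)|J|+k-n+\lambda L.$$
By (5), this gives
$$E\le3k+3d-\Delta,\qquad\text{where }\ \Delta=\tfrac12w(X)+n+(1-\lambda)(L-|J|).$$
It remains to show that $\Delta\ge4d$.

If $\beta\in J$ and $S_\beta\ne\emptyset$, then $S_\beta$ lies outside $B$, so $w_\beta(V)\ge1+\lambda$. Thus (6) and (F) show that every colour in $J$ is fat, and so $|J|<L$. If $\lambda\le\theta$, then $n=4d$ and we are done.

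Otherwise $\theta<\lambda\le\frac12$. By (K), no $\beta\in J$ is available in $T^1$ at any vertex of $K$. So each $\beta\in J$ satisfies at least one of the following.

1. $S_\beta\ne\emptyset$. By (3) and (6), there are at most $z/\lambda<L-10d$ such colours.
2. $\beta$ was used in a move. That move had value at least $\lambda$, so there are at most $n$ such colours.
3. $K\subseteq F_\beta$. There are at most $w(X)L/|K|\le\frac54w(X)$ such colours, since $L/|K|\le(k+d)/(k-16d)\le101/84$.

Hence $L-|J|\ge10d-n-\frac54w(X)$. Since $L-|J|>0$ and $1-\lambda\ge\frac12$, we conclude from (5) that
$$\Delta\ge5d-\tfrac18w(X)\ge4d. \qquad ∎$$

### 3.4. The case $\theta=1$

Here every move had value $1$. By Claim 2, $T^1_A$ has a solution $\varphi$. Apply Claim 3 to $T^\varphi_B$, and let $T''$ be the result of erasing $R$.

Every active colour of $T''$ has weight at least $1$, so (A2) holds for any choice of $D$. The total weight of $T''$ is at most $w(B)+k\le2k$.

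Every colour used in a move has weight at least $2$ in $T''$. If there are at least $2d$ such colours, let $D'$ consist of $2d$ of them. Otherwise let $D'$ consist of all of them; they occur on at least $4d$ vertices. In either case, $D'$ has total weight at least $4d$ in $T''$.

Thus $T''$ is admissible with $D'$ in place of $D$, and is solvable by the minimality of $G$. By Claim 3, $T^\varphi_B$ is solvable, contrary to (G).

### 3.5. The case $0<\theta<1$

Here $K$ is a clique. Given a partition $K=K_0\cup K_1$, define three templates.

- Let $T^2$ extend $T^1$ by precolouring $K_0$ with distinct new colours not occurring on $X\setminus K$.
- Given a solution $\varphi$ of $T^2_A$, let $T^3$ extend $T^1$ by precolouring $K_1$ according to $\varphi$. The vertices of $K_0$ are uncoloured in $T^3$.
- Let $R$ be the set from Claim 3 for $T^3_B$, and obtain $T^4$ from $T^3_B$ by erasing $R$.

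**Claim 4.** *For every such partition and solution $\varphi$, the template $T^4$ is unsolvable.*

*Proof.* Suppose that $T^4$ is solvable. Obtain a $B$-template $T'$ from $T^3_B$ by forbidding, on all of $K_0$, every colour of $R$ that is not new. Erasing $R$ from $T'$ still gives $T^4$. So $T'$ has a solution $\psi$ by Claim 3.

Let $x\in K_0$ and $\alpha=\psi(x)$. Then $\alpha$ is available at $x$ in $T^1$. By (K), $w_\alpha(B)\le\theta$ and $\alpha$ does not occur on $X\setminus K$. It does not occur on $K_1$ either, since $K$ is a clique. So $\alpha\in R$, and therefore $\alpha$ is new.

Thus $\varphi$ and $\psi$ agree on $X\setminus K_0$, and each colours $K_0$ injectively with new colours not occurring on $X\setminus K_0$. Permuting colours of this kind in $\psi$ makes it agree with $\varphi$ on $X$. This contradicts (G). ∎

We finish by finding a partition for which $\varphi$ exists and $T^4$ is solvable. Choose $Q\subseteq K$ with $|Q|=10d$. For $x\in Q$, let $b(x)$ be the number of colours on the precoloured neighbours of $x$ in $B$. Put
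$$\sigma=\sum_{x\in Q}\Bigl(1-\frac{b(x)}L\Bigr).$$

**Suppose that $\sigma\ge\tau$.** Take $K_1=Q$. For $\omega\in\{w,w^\circ\}$, the $\omega$-weight of $T^2_A$ is at most
$$\omega(V\setminus B)+k-\sigma\ \le\ \omega(V\setminus B)+w^\circ(B)\ \le\ \omega(V).$$
So $\varphi$ exists by Claim 1. The extension $T^3$ precolours at most $18d$ vertices beyond those of $T$. By Claim 2, $T^3_B$ is solvable, and hence so is $T^4$.

**Suppose that $\sigma<\tau$.** Take $K_0=Q$. Now $T^2$ precolours at most $18d$ vertices beyond those of $T$, so $\varphi$ exists by Claim 2.

In $T^4$, stop forbidding $\alpha$ at $x\in Q$ whenever $x$ has a neighbour in $B\cup X$ precoloured $\alpha$. This does not change the solutions. A colour $\alpha$ still forbidden at $x$ is not in $R$ and does not occur on $K_1$. So it is of one of two kinds.

- It occurs on $X\setminus K$. There are at most $16d$ such colours.
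- It has $w_\alpha(B)>\frac12$ and is not counted by $b(x)$. There are at most $2(w(B)-b(x))\le2(L-b(x))$ such colours.

The $\omega$-weight of the resulting $B$-template is therefore at most
$$\omega(B)+(k-10d)+\frac{160d^2}{L}+2\sigma\ \le\ \omega(B)+k-8d+2\tau .$$
By (5), this is at most $2k$ when $\omega=w$. When $\omega=w^\circ$, it equals $2k-8d+\tau\le2k-4d$. So $T^4$ is solvable by Claim 1.

Both cases contradict Claim 4. This proves Proposition 4, and hence Theorem 1. ∎

## 4. Proof of Theorem 2

The idea is to assign every vertex in advance to one $c$-colourable piece of the graph, so that each piece contains only $k$ vertices not assigned to it.

Fix integers $s\ge1$, $c\ge k+1$ and $q$ such that
$$q\ge(2s+6)k\qquad\text{and}\qquad q\ge c+k+\lfloor3k/s\rfloor. \tag{7}$$
Write $x^+=\max(x,0)$. For a template $T$ on $G$ and $Y\subseteq V(G)$, put
$$P(Y)=|S\cap Y|+\sum_\alpha\Bigl(|S_\alpha\cap Y|+\frac{|F_\alpha\cap Y|}{k}-s-1\Bigr)^{+}.$$
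For disjoint sets $A$ and $B$, we have $P(A)+P(B)\le P(V(G))$.

Let $Z\subseteq V(G)$ have size $k$, and let $\mathcal C$ be a partition of $V(G)\setminus Z$ into independent sets, called *classes*. Call a colour $\alpha$ *private* if $S_\alpha\not\subseteq Z$. A private colour is *unfilled* if $|S_\alpha|<s$. We say that $T$ *fits* $(Z,\mathcal C)$ if:

- **(B1)** $Z\subseteq S$.
- **(B2)** For every private $\alpha$, we have $F_\alpha=\emptyset$ and $|S_\alpha|\le s$, and $S_\alpha$ lies in a single class. At most one unfilled colour occurs in each class.
- **(B3)** $P(V(G))\le4k$ and $r(T)\le5k$.

**Proposition 5.** *For every fragile graph $G$ and every $Z\subseteq V(G)$ of size $k$, there is a partition $\mathcal C$ of $V(G)\setminus Z$ into independent sets such that every template fitting $(Z,\mathcal C)$ is solvable.*

*Proof.* Erasing preserves (B1)–(B3). By Lemma 3 and (7), we may erase any colour with $S_\alpha=\emptyset$ and $|F_\alpha|\le(2s+1)k$. So it suffices to solve fitting templates that are *reduced*, meaning that each active colour with $S_\alpha=\emptyset$ contributes more than $s$ to $P(V(G))$. Such a template has $r(T)\le4k$.

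We use induction on $|V(G)|$.

**The case $\chi(G)\le c$.** Choose $\mathcal C$ with at most $c$ classes, and let $T$ be a reduced fitting template. At most $k$ colours occur on $Z$. Every other active colour that is not unfilled either occurs on $s$ vertices of $S\setminus Z$ or has $S_\alpha=\emptyset$. It therefore contributes at least $s$ to $P(V(G))-|Z|\le3k$. So there are at most $\lfloor3k/s\rfloor$ such colours.

In each class, give all uncoloured vertices the unfilled colour of that class, if it has one. For the remaining classes, use distinct inactive colours. There are enough colours by (7), and the result is a solution by (B2).

**The case $\chi(G)>c$.** Let $(A,X,B)$ be a cut. Since $|X|=|Z|$, we can partition $X\setminus Z$ into sets $X_A$ and $X_B$ with
$$|X_A|=|Z\cap A|,\qquad |X_B|=|Z\cap B|.$$
The sets $Z_A=(Z\setminus B)\cup X_B$ and $Z_B=(Z\setminus A)\cup X_A$ both have size $k$.

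Apply the induction hypothesis to $(G[A\cup X],Z_A)$ and to $(G[B\cup X],Z_B)$. We obtain a partition $\mathcal C_A$ of $(A\setminus Z)\cup X_A$ and a partition $\mathcal C_B$ of $(B\setminus Z)\cup X_B$. Their union $\mathcal C$ is a partition of $V(G)\setminus Z$.

Let $T$ be a reduced template fitting $(Z,\mathcal C)$. The construction is symmetric in $A$ and $B$, so we may assume that $P(B)\le2k$.

*Step 1: colour $X_B$.* Precolour the uncoloured vertices of $X_B$ one at a time. Give each the unfilled colour of its class if there is one, and otherwise a colour that is inactive in $T$ and not yet used. The resulting template $T^1$ satisfies (B1) and (B2), and $r(T^1)\le5k$. Call a private colour of $T^1$ *$A$-private* or *$B$-private* according to whether its class is in $\mathcal C_A$ or in $\mathcal C_B$.

*Step 2: colour $A\cup X$.* Restrict $T^1$ to $A\cup X$. At every uncoloured vertex of $X$, also forbid all $B$-private colours and all colours occurring on $S\cap B$. Call the result $T'$. We check that $T'$ fits $(Z_A,\mathcal C_A)$.

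Condition (B1) holds, and $r(T')\le5k$. The private colours relative to $Z_A$ are exactly the $A$-private colours. These do not occur on $B$, so their sets are unchanged and (B2) holds.

Finally, the total value of $P$ for $T'$ is at most that for $T$, for three reasons.

- We precoloured at most $|X_B|=|Z\cap B|$ vertices, and deleted at least that many precoloured vertices.
- In $T'$, a private colour of $T^1$ has at most $s$ precoloured vertices and is forbidden at no more than $k$ vertices. Its term in the sum is zero.
- Any other colour gains no precoloured vertex. It becomes forbidden at no more than $k$ further vertices, and only if it loses a precoloured vertex in $B$. Its term does not increase.

So $T'$ fits, and has a solution $\varphi$.

*Step 3: colour $B$.* Let $T''$ be the template on $G[B\cup X]$ that agrees with $T$ on $B$ and precolours $X$ according to $\varphi$. The prohibitions added in Step 2 ensure that this precolouring is proper. We check that $T''$ fits $(Z_B,\mathcal C_B)$.

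Condition (B1) holds. The private colours relative to $Z_B$ are exactly the $B$-private colours. By Step 2, they have gained no precoloured vertices since $T^1$, so (B2) holds. Each vertex of $X$ adds at most $2$ to $P$, so the total for $T''$ is at most $P(B)+2k\le4k$. Also $r(T'')\le r(T)+k\le5k$.

So $T''$ fits, and has a solution. Together with $\varphi$, it solves $T$. ∎

*Proof of Theorem 2.* Let $m>7k$, and put
$$c=m-1,\qquad s=\Bigl\lfloor\frac{m+k-1}{2k}\Bigr\rfloor-3,\qquad q=c+k+\lfloor3k/s\rfloor.$$
Then $s\ge(m-7k)/(2k)>0$ and $(2s+6)k\le m+k-1\le q$, so (7) holds.

Let $G$ be fragile. We may assume that it has at least $k$ vertices. Choose any $k$-set $Z$, precolour it with distinct colours, and forbid nothing. This template fits $(Z,\mathcal C)$ for every $\mathcal C$, so Proposition 5 gives $\chi(G)\le q$. Therefore
$$g(k,m)\le q+1\le m+k+\left\lfloor\frac{6k^2}{m-7k}\right\rfloor.$$
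The last term vanishes when $m>6k^2+7k$, and the lower bound in (1) gives the final assertion. ∎
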